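\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\STS}{\mathbf{STS}}
\newcommand{\Hyp}{\operatorname{H}^3}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\bR}{\boldsymbol{R}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bU}{\boldsymbol{U}}

\title{A short proof that almost all Steiner triple systems\\ are almost resolvable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Ferber and Kwan: for $n\equiv3\pmod 6$, almost every Steiner triple system of order $n$ contains $(1/2-o(1))n$ disjoint perfect matchings. Beyond textbook probability, the proof uses only Keevash's estimate for the number of Steiner triple systems and the Pippenger--Spencer theorem.
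\end{abstract}

\section{Introduction}

In 1850 Kirkman~\cite{Kir} asked for a week of walks for fifteen schoolgirls, who go out each day in five rows of three, such that any two of them share a row exactly once. His puzzle involves two notions that have since become basic in design theory.

A \emph{Steiner triple system} of order $n$, or $\STS(n)$, is a family of triples from $[n]=\{1,\dots,n\}$ covering each pair exactly once. One exists precisely when $n\equiv1,3\pmod6$. A \emph{matching} is a set of disjoint triples, and it is \emph{perfect} if its union is $[n]$, which forces $3\mid n$. Each point of an $\STS(n)$ lies in $(n-1)/2$ triples, so the system has at most $(n-1)/2$ disjoint perfect matchings. When this bound is attained, the system is called \emph{resolvable}.

Resolvable systems exist for all $n\equiv3\pmod6$, by a theorem of Ray-Chaudhuri and Wilson~\cite{RW}. At the other extreme, Bryant and Horsley~\cite{BH} found systems with no perfect matching for infinitely many such $n$. The study of perfect matchings in a \emph{typical} system began with Kwan~\cite{Kwa}, who showed that a uniformly random $\STS(n)$ a.a.s.\footnote{An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $n\to\infty$ through the values under consideration.}\ has one. Morris~\cite{Mor} obtained $\Omega(n)$ disjoint perfect matchings, and Ferber and Kwan~\cite{FK} then found the right constant.

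\begin{thm}\label{thm:main}
For $n\equiv3\pmod6$, a uniformly random $\STS(n)$ a.a.s.\ contains $(1/2-o(1))n$ pairwise edge-disjoint perfect matchings.
\end{thm}

The proof in \cite{FK} starts from Kwan's comparison with the triangle removal process. It goes on to use a sparse hypergraph regularity lemma, a hypergraph version of the K\L R theorem of Conlon, Gowers, Samotij and Schacht~\cite{CGSS}, a Dirac-type theorem, a template based on work of Montgomery~\cite{Mon}, and a random partitioning scheme developed from \cite{FKL}.

Ferber and Kwan also conjectured that a random $\STS(n)$ is a.a.s.\ resolvable. Bowtell and Montgomery~\cite{BM} proved the analogue for Latin squares, and proofs of the conjecture itself have recently been given by Bao, Chen and Fan~\cite{BCF} and by Hou and Zhang~\cite{HZ}. These two papers imply Theorem~\ref{thm:main}, but both require elaborate structures for exchanging edges between matchings, adapted from \cite{BM}. In addition, the first takes its probabilistic input from \cite{FK}, and the second analyses a block-removal process.

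Here we give a short proof of Theorem~\ref{thm:main} that needs none of this machinery. We quote two results: Keevash's count of Steiner triple systems~\cite{Kee} and the edge-colouring theorem of Pippenger and Spencer~\cite{PS}. Keevash's work and the Pippenger--Spencer theorem underlie the original proof as well. Everything else is proved below from standard inequalities.

The plan is to reserve a small fraction of the triples, split the rest into almost-perfect matchings, and repair these one at a time by the absorption method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. The obstacle is that making room for an absorbing set uncovers many more vertices than that set can absorb. Earlier repairs may have used up all the reserved triples among these vertices. Our main new step (Lemma~\ref{lem:exchange}) trades uncovered vertices for \emph{randomly located} ones, among which few reserved triples have been used, and then matches most of those greedily. Two further simplifications are a direct comparison with the binomial random hypergraph, and a resilience property weak enough to follow from Janson's inequality.

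Several ideas come from earlier work. Studying a random system by counting the completions of a small random part of it is due to Kwan~\cite{Kwa}. From Ferber and Kwan~\cite{FK} we take the splitting of the system into many sparse pieces, the use of the Pippenger--Spencer theorem, and the contraction of the rooted edges of an absorber. Enlarging a matching by trading edges is a familiar device; see for example \cite{KPSY}.

\subsection{Structure of the paper}

Section~\ref{sec:compare} compares a sparse part of a random $\STS(n)$ with a binomial random hypergraph. Section~\ref{sec:properties} defines \emph{good} systems and reduces Theorem~\ref{thm:main} to two lemmas. Section~\ref{sec:almost} finds and enlarges almost-perfect matchings. We show in Section~\ref{sec:packing} that good systems have many disjoint perfect matchings, and in Section~\ref{sec:good} that random systems are good. Section~\ref{sec:remarks} contains some closing remarks.

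\subsection{Notation}

A \emph{$3$-graph} is a set of triples, called \emph{edges}, on the vertex set $[n]$. We write $H[U]$ for the set of edges of $H$ inside $U$. A matching $M$ \emph{covers} the set $V(M)$ of vertices in its edges and \emph{misses} all other vertices. The random $3$-graph $\Hyp(n,p)$ contains each triple independently with probability $p$. We put $N=n(n-1)/6$, the number of edges of an $\STS(n)$.

Random objects are set in bold, logarithms are natural, and $a\pm b$ denotes a number in $[a-b,a+b]$. Throughout, $n$ is large in terms of all fixed constants. For the Chernoff and Azuma--Hoeffding inequalities, see \cite[Chapter~2]{JLR}.

\section{Random Steiner triple systems via direct counting}\label{sec:compare}

In this section $n\equiv1,3\pmod6$. The following lemma is all we need to know about the distribution of a random system.

\begin{lem}\label{lem:compare}
Fix $\rho\in(0,1)$. Let $\bS$ be a uniformly random $\STS(n)$, let $\bR$ contain each edge of $\bS$ independently with probability $\rho$, and let $\bG\sim\Hyp(n,\rho/n)$. Then for every property $\mathcal P$ of $3$-graphs,
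\[
\Pr(\bR\notin\mathcal P)\le e^{\rho^2n^2}\Pr(\bG\notin\mathcal P)+o(1).
\]
\end{lem}

The point is that the exponent is quadratic in $\rho$, while the failure probabilities we meet in $\bG$ will have exponents linear in $\rho$. The proof combines two counting estimates. The first is Keevash's theorem~\cite{Kee}.

\begin{thm}\label{thm:keevash}
The number of Steiner triple systems on $[n]$ is $\big((1+o(1))n/e^2\big)^{n^2/6}$, that is, $(n/e^2)^Ne^{o(n^2)}$.
\end{thm}

The second is the entropy bound of Linial and Luria~\cite{LL}. We include their argument, since we need it for graphs other than $K_n$.

\begin{lem}\label{lem:entropy}
Let $\Gamma$ be a graph with $3k$ edges, each in at most $D$ triangles. Then $\Gamma$ has at most $\big((1+o(1))D/e^2\big)^k$ decompositions into triangles, where $o(1)\to0$ as $D\to\infty$.
\end{lem}

\begin{proof}
Assume that a decomposition exists. Let $\bX$ be a uniformly random one, and let $\bX_f$ be its triangle containing the edge $f$. Give the edges independent uniform labels in $[0,1]$, and reveal the $\bX_f$ in decreasing order of label. Let $\bY_f$ be the number of values of $\bX_f$ consistent with what is revealed before $f$. Applying the chain rule for entropy to each order and averaging, we see that the logarithm of the number of decompositions is at most $\sum_f\E\log\bY_f$.

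Condition on $\bX$ and on the label $u$ of $f$. With probability $u^2$, the edge $f$ comes first among the edges of $\bX_f$; otherwise $\bY_f=1$. Suppose it does come first, and consider a triangle $fgh\ne\bX_f$. The triangles $\bX_f,\bX_g,\bX_h$ are distinct, and $fgh$ is counted by $\bY_f$ only if all six edges of $\bX_g$ and $\bX_h$ come after $f$. This has conditional probability $u^6$. By Jensen's inequality,
\[
\E\log\bY_f\le\int_0^1u^2\log(1+Du^6)\,du=\frac13\int_0^1\log(1+Dw^2)\,dw=\frac{\log D-2+o(1)}3.
\]
Summing over the $3k$ edges completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
For a subset $T$ of an $\STS(n)$, let $\Gamma(T)$ be the graph of pairs not covered by $T$. Call $T$ \emph{typical} if $|T|=\rho N\pm n^{3/2}$ and any two vertices have at most $(1-\rho)^2n+n^{2/3}$ common neighbours in $\Gamma(T)$.

First we check that $\bR$ is a.a.s.\ typical. Condition on $\bS$. The Chernoff bound gives the condition on $|\bR|$. Given vertices $u\ne v$, let $\{u,v,w\}$ be the edge of $\bS$ containing them. For $x\notin\{u,v,w\}$, the pairs $ux$ and $vx$ lie in different edges of $\bS$. So the number of such $x$ joined to both $u$ and $v$ in $\Gamma(\bR)$ has mean $(1-\rho)^2(n-3)$. It depends on fewer than $n$ edges of $\bS$, each of which can change it by at most $2$. By the Azuma--Hoeffding inequality, the condition on $u,v$ fails with probability $e^{-\Omega(n^{1/3})}$, and we take a union bound.

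Now let $T$ be typical, with $t$ edges, and put $p=\rho/n$. The systems containing $T$ correspond to the triangle decompositions of $\Gamma(T)$, which has $3(N-t)$ edges. Theorem~\ref{thm:keevash} and Lemma~\ref{lem:entropy} therefore give
\[
\Pr(\bR=T)\le\frac{\big((1-\rho)^2n/e^2\big)^{N-t}}{(n/e^2)^N}\,\rho^t(1-\rho)^{N-t}e^{o(n^2)}
=p^te^{2t}(1-\rho)^{3(N-t)}e^{o(n^2)}.
\]
On the other hand, $\Pr(\bG=T)\ge p^t(1-p)^{\binom n3}=p^te^{-\rho N+o(n^2)}$. Since $t=\rho N+o(n^2)$ and $1-\rho\le e^{-\rho}$,
\[
\frac{\Pr(\bR=T)}{\Pr(\bG=T)}\le\exp\big(3\rho N-3\rho(1-\rho)N+o(n^2)\big)=e^{3\rho^2N+o(n^2)}\le e^{\rho^2n^2}.
\]
The lemma follows by summing over all typical $T\notin\mathcal P$.
\end{proof}

\section{A sufficient condition for packing}\label{sec:properties}

From now on $n\equiv3\pmod6$. Fix $0<\eps\le10^{-11}$ with $1/\eps$ an integer, and set
\[
\sigma=\eps^6,\qquad\eta=\eps^{14},\qquad\rho=\eps^{43},\qquad p=\rho/n.
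\]
Our absorbing sets will have size $O(\sigma n)$, they will absorb $O(\eta n)$ vertices, and each reserve will contain about a $\rho$-fraction of the system. The whole argument uses a single configuration.

\begin{defn}[grids and frames]\label{def:grid}
A \emph{grid} on twelve distinct vertices $a_i,b_i,c_i,d_i$ ($i\in[3]$) consists of three \emph{rows} $\{b_i,c_i,d_i\}$ and three \emph{columns} $\{a_1,a_2,a_3\}$, $\{c_1,c_2,c_3\}$, $\{d_1,d_2,d_3\}$. If each pair $(a_i,b_i)$ is regarded as one point, these six edges are the rows and columns of the array
\[
\begin{matrix}
(a_1,b_1)&c_1&d_1\\
(a_2,b_2)&c_2&d_2\\
(a_3,b_3)&c_3&d_3
\end{matrix}
\]
An \emph{$m$-frame} consists of three sets $P_1,P_2,P_3$ of $m$ ordered pairs of vertices and six sets $C_1,C_2,C_3,D_1,D_2,D_3$ of $m$ vertices, involving $12m$ distinct vertices in all. The \emph{grids of the frame} are the $m^9$ grids with $(a_i,b_i)\in P_i$, $c_i\in C_i$ and $d_i\in D_i$ for each $i$.
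\end{defn}

\begin{defn}[resilience and goodness]
A $3$-graph $R$ is \emph{resilient} if, for every $m\ge\eta n$, every $m$-frame and every set $F$ of at most $pm^3/100$ triples, $R\setminus F$ contains a grid of the frame.

An $\STS(n)$ is \emph{good} if its edges can be partitioned into $\eps/\rho$ resilient $3$-graphs, called \emph{reserves}, and one further $3$-graph $S_0$ with all degrees $(1-\eps)n/2\pm n^{2/3}$.
\end{defn}

We can now state the two key lemmas.

\begin{lem}\label{lem:random-good}
A uniformly random $\STS(n)$ is a.a.s.\ good.
\end{lem}

\begin{lem}\label{lem:pack}
Every good $\STS(n)$ has $s:=\lfloor(n-1)/2-\eps n\rfloor$ edge-disjoint perfect matchings.
\end{lem}

Since $\eps$ can be taken arbitrarily small, these lemmas imply Theorem~\ref{thm:main}. While proving Lemma~\ref{lem:pack}, we will make sure that the unused edges always have the following property.

\begin{defn}
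A subset $H$ of an $\STS(n)$ is \emph{ample} if it has minimum degree at least $\eps n$, and $|R\setminus H|\le\eps^4pn^3$ for some resilient $3$-graph $R$.
\end{defn}

The edges through a vertex $v$ of a Steiner triple system are disjoint apart from $v$. So an ample $H$ allows greedy choices:
\begin{equation}\label{eq:greedy}
\text{for any vertex $v$ and set $X$ with $|X|<\eps n$, some $\{v,w,w'\}\in H$ has $w,w'\notin X$.}
\end{equation}

\section{Almost-perfect matchings}\label{sec:almost}

Our initial matchings come from the following special case of the Pippenger--Spencer theorem~\cite{PS}.

\begin{thm}\label{thm:PS}
Fix $\alpha>0$. If a $3$-graph on $[n]$ has all degrees $\alpha n+o(n)$, and no two of its edges share two vertices, then it can be partitioned into $\alpha n+o(n)$ matchings.
\end{thm}

The next lemma is the heart of the proof. It enlarges a matching at the cost of a bounded number of new edges per vertex gained.

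\begin{lem}\label{lem:exchange}
Put $m=\lceil\eta n\rceil$ and $k=24m$. Let $S$ be an $\STS(n)$, let $H\subseteq S$ be ample, and let $M\subseteq S$ be a matching missing at most $\eps n/2$ vertices. For any set $K$ of $k$ vertices missed by $M$, there is a matching $M'\subseteq H\cup M$ with
\[
V(M')\subseteq V(M)\cup K,\qquad|V(M')|\ge|V(M)|+k/2,\qquad|M'\setminus M|\le3k.
\]
\end{lem}

\begin{proof}
Let $R$ be a resilient $3$-graph for which $F=R\setminus H$ has at most $\eps^4pn^3$ edges. Put $t=\lfloor\eps n/(12k)\rfloor$, so that $t\ge\eps n/(24k)=\eps n/(576m)$.

For each $v\in K$ we choose $t$ edges $\{v,w,w'\}\in H$, called the \emph{options} of $v$, such that the $2tk$ vertices $w,w'$ lie in $2tk$ different edges of $M$. This can be done greedily by \eqref{eq:greedy}. Indeed, at each step we avoid the at most $\eps n/2$ vertices missed by $M$, and the fewer than $6tk\le\eps n/2$ vertices in edges of $M$ already met. The new vertices $w,w'$ lie in different edges of $M$, because the only edge of $S$ containing both is $\{v,w,w'\}\notin M$.

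For an option $f=\{v,w,w'\}$, let $Q_f$ consist of the four vertices other than $w,w'$ in the two edges of $M$ that meet $f$. These are the vertices that become uncovered if we trade those two edges for $f$. The sets $Q_f$ are pairwise disjoint.

Select one option of each $v\in K$, uniformly and independently, and let $\bU$ be the union of the $k$ selected sets $Q_f$. At most $6k$ edges of $H\cup R$ need special care, namely those that have two vertices in one selected set $Q_f$; here we use that $H\cup R\subseteq S$, which we may assume.\footnote{From here on, we take the resilient $3$-graph $R$ in the definition of an ample set to be a subset of the same $\STS(n)$. This is the case in our only application, where $R$ is a reserve.} Any other edge of $F$ inside $\bU$ meets three different sets $Q_f$, and three given options are all selected with probability at most $t^{-3}$. Hence
\[
\E\big|F[\bU]\big|\le6k+\frac{|F|}{t^3}\le6k+576^3\eps\,pm^3\le\frac{pm^3}{100},
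\]
as $576^3\eps<1/500$, $k=O(n)$ and $pm^3=\Omega(n^2)$. Fix an outcome $U$ with $|F[U]|\le pm^3/100$.

Any $12m$ vertices of $U$ can be arranged into an $m$-frame. By resilience, they span an edge of $R\setminus F[U]$, and such an edge belongs to $H$. So a maximal matching in $H[U]$ covers all but fewer than $12m=k/2$ vertices of $U$.

To form $M'$, delete from $M$ the $2k$ edges meeting the selected options, and add the selected options and this maximal matching. We have added at most $k+4k/3\le3k$ edges. We have gained the $k$ vertices of $K$ and lost fewer than $k/2$.
\end{proof}

\section{Packing in good systems}\label{sec:packing}

In this section we prove Lemma~\ref{lem:pack}.

\subsection{Absorbers}

An \emph{absorber} in $H$ for a triple $\{x_1,x_2,x_3\}$ is a set $B$ of twelve other vertices such that both $H[B]$ and $H[B\cup\{x_1,x_2,x_3\}]$ have perfect matchings. The triple itself need not be an edge.

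\begin{lem}\label{lem:absorber}
Let $H$ be ample and let $X$ be a set of at most $\eps n/2$ vertices. Then every triple $\{x_1,x_2,x_3\}\subseteq X$ has an absorber in $H$ that is disjoint from $X$.
\end{lem}

\begin{proof}
Let $m=\lfloor\eps n/20\rfloor\ge\eta n$. Since $|X|+6m<\eps n$, we can use \eqref{eq:greedy} to choose, for each $i\in[3]$, a set $P_i$ of $m$ pairs $(a,b)$ with $\{x_i,a,b\}\in H$, such that all $3m$ pairs are disjoint from each other and from $X$. Extend $P_1,P_2,P_3$ arbitrarily to an $m$-frame avoiding $X$.

As $H$ is ample and $\eps^4pn^3\le pm^3/100$, some grid of this frame lies in $H$. Its vertex set is the required absorber. Indeed, in the notation of Definition~\ref{def:grid}, the two perfect matchings are
\[
\{a_1,a_2,a_3\},\quad\{b_i,c_i,d_i\}\ (i\in[3])
\qquad\text{and}\qquad
\{c_1,c_2,c_3\},\quad\{d_1,d_2,d_3\},\quad\{x_i,a_i,b_i\}\ (i\in[3]).\qedhere
\]
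\end{proof}

We next join absorbers together along a template. This idea is due to Montgomery~\cite{Mon}, and it is used in \cite{Kwa,FK} with a template built from a random bipartite graph. For us it is enough to place the absorbers along a path (compare the $1$-uniform case of refined absorption~\cite{DP}).

\begin{lem}\label{lem:absorbing-set}
If $H$ is ample, then there is a set $A$ of at most $200\sigma n$ vertices with the following property. For every $L\subseteq[n]\setminus A$ with $|L|\le25\eta n$ and $3\mid|A\cup L|$, the $3$-graph $H[A\cup L]$ has a perfect matching.
\end{lem}

\begin{proof}
Include each vertex in a random set independently with probability $\sigma$. By the Chernoff bound and a union bound, some outcome $Z$ has $|Z|\le2\sigma n$ and is such that every vertex lies in at least $\eps\sigma^2n/2>50\eta n$ edges of $H$ whose other two vertices are in $Z$.

Choose distinct vertices $v_1,\dots,v_{2|Z|}$ with $Z=\{v_2,v_4,\dots,v_{2|Z|}\}$. Call a triple $\{v_h,v_i,v_j\}$ \emph{short} if $i-h,\,j-i\in\{1,2\}$. There are at most $8|Z|$ short triples. Using Lemma~\ref{lem:absorber} repeatedly, give each of them an absorber, with the absorbers disjoint from each other and from all the $v_i$. This is possible because the total number of vertices involved is at most $2|Z|+96|Z|\le200\sigma n\le\eps n/2$. Let $A$ be the set of these vertices.

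Given $L$, greedily cover its vertices by disjoint edges of $H$, each with two vertices in $Z$. This uses at most $50\eta n$ vertices of $Z$, so the choice of $Z$ ensures that we do not get stuck. The number of $v_i$ left uncovered is $2|Z|-2|L|\equiv|A|+|L|\equiv0\pmod3$. Split them into consecutive triples in order of index. Every odd index is still present, so all these triples are short. Cover each of them together with its absorber, and cover every other absorber on its own.
\end{proof}

\subsection{Repairing one matching}

\begin{lem}\label{lem:repair}
Let $S$ be an $\STS(n)$, let $H\subseteq S$ be ample, and let $M\subseteq S$ be a matching missing at most $\eta n$ vertices. Then $H\cup M$ has a perfect matching with at most $\eps^5n$ edges outside $M$.
\end{lem}

\begin{proof}
Take $A$ from Lemma~\ref{lem:absorbing-set}, and delete the edges of $M$ that meet $A$. The resulting matching misses at most $\eta n+3|A|\le601\sigma n\le\eps n/2$ vertices.

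Let $k=24\lceil\eta n\rceil$. As long as the current matching misses at least $k$ vertices outside $A$, apply Lemma~\ref{lem:exchange} with $K$ a set of $k$ such vertices. The matching continues to avoid $A$. Each application gains at least $k/2$ vertices and adds at most $3k$ edges, so at most $6\cdot601\sigma n$ edges are added in total.

When we stop, the set $L$ of missed vertices outside $A$ has $|L|<k\le25\eta n$. Also $3\mid|A\cup L|$, because $3\mid n$ and the complement of $A\cup L$ is the vertex set of a matching. We finish by adding a perfect matching of $H[A\cup L]$, which has at most $100\sigma n$ edges. Altogether we have added at most $4000\sigma n\le\eps^5n$ edges.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:pack}}

\begin{proof}
Let $S$ be good, and let $S_0$ be the set of its edges outside the reserves. By Theorem~\ref{thm:PS}, we can partition $S_0$ into $(1-\eps+o(1))n/2$ matchings. Summed over these matchings, the number of missed vertices is $(1-\eps+o(1))n^2/2-3|S_0|=o(n^2)$, so only $o(n)$ of them miss more than $\eta n$ vertices. As $s\le(1-2\eps)n/2$, we obtain edge-disjoint matchings $M_1,\dots,M_s\subseteq S_0$, each missing at most $\eta n$ vertices.

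For $i=1,\dots,s$ in turn, we replace $M_i$ by a perfect matching with at most $\eps^5n$ edges outside $S_0$, keeping all $s$ matchings edge-disjoint. At step $i$, let $H$ be the set of edges of $S$ in none of the $s$ current matchings. Its minimum degree is at least $(n-1)/2-s\ge\eps n$. The earlier steps have put at most $\eps^5n^2$ edges of the reserves into the matchings, and there are $\eps/\rho$ reserves. So some reserve $R\subseteq S$ satisfies
\[
|R\setminus H|\le\frac{\eps^5n^2}{\eps/\rho}=\eps^4pn^3.
\]
Thus $H$ is ample, and Lemma~\ref{lem:repair} gives the required perfect matching inside $H\cup M_i$.
\end{proof}

\section{Goodness of random Steiner triple systems}\label{sec:good}

It remains to prove Lemma~\ref{lem:random-good}. We use Janson's inequality \cite[Theorem~2.14]{JLR} in the following form. Let $\mathcal A$ be a family of sets of triples, and put
\[
\mu=\sum_{J\in\mathcal A}q^{|J|},\qquad\overline\Delta=\sum_{\substack{J,J'\in\mathcal A\\J\cap J'\ne\emptyset}}q^{|J\cup J'|},
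\]
where the second sum is over ordered pairs and includes $J=J'$. Then $\Hyp(n,q)$ contains no member of $\mathcal A$ with probability at most $\exp(-\mu^2/(2\overline\Delta))$.

\begin{lem}\label{lem:binomial}
The random $3$-graph $\bG\sim\Hyp(n,p)$ is resilient with probability at least $1-e^{-2\rho^2n^2}$.
\end{lem}

\begin{proof}
Fix an $m$-frame with $m\ge\eta n$. Keep each edge of $\bG$ independently with probability $1/2$, to obtain $\bG'\sim\Hyp(n,q)$ with $q=p/2$. We apply Janson's inequality to the grids of the frame, for which $\mu=m^9q^6$.

If two of these grids share exactly $i$ rows and $j$ columns, then their arrays agree in at least $3i+3j-ij$ of the nine positions. Therefore
\[
\frac{\overline\Delta}{\mu^2}\le\sum_{\substack{0\le i,j\le3\\i+j\ge1}}\binom3i\binom3jm^{-(3i+3j-ij)}q^{-(i+j)}.
\]
The terms with $i+j=1$ sum to $6/(m^3q)=\Theta(n^{-2})$. Since $m=\Theta(n)$ and $q=\Theta(1/n)$, every other term is $O(n^{-(2i+2j-ij)})$. This is $O(n^{-3})$, because $2i+2j-ij=4-(2-i)(2-j)\ge3$ when $i+j\ge2$. So $\overline\Delta/\mu^2\le7/(m^3q)$, and $\bG'$ contains no grid of the frame with probability at most $e^{-pm^3/28}$.

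We pass from $\bG'$ to $\bG$ by a standard two-round argument. Let $\mathcal E$ be the event that deleting some set of at most $pm^3/100$ edges from $\bG$ leaves no grid of the frame. For any outcome of $\bG$ in $\mathcal E$, all the edges of such a set are absent from $\bG'$ with probability at least $2^{-pm^3/100}$. Hence
\[
\Pr(\mathcal E)\le2^{pm^3/100}e^{-pm^3/28}\le e^{-pm^3/40}\le e^{-3\rho^2n^2},
\]
where we used $pm^3\ge\rho\eta^3n^2=\rho^2n^2/\eps$. A frame can be specified by a sequence of at most $n$ vertices, so there are $e^{O(n\log n)}$ frames in all. A union bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:random-good}]
Let $\bS$ be a uniformly random $\STS(n)$, and colour its edges independently and uniformly with $1/\rho$ colours. Each colour class is distributed as $\bR$ in Lemma~\ref{lem:compare}. By that lemma and Lemma~\ref{lem:binomial}, it fails to be resilient with probability at most $e^{-\rho^2n^2}+o(1)=o(1)$. The number of colours is a constant, so a.a.s.\ every class is resilient.

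Take the first $\eps/\rho$ classes as the reserves. In the union of the other classes, each degree has distribution $\operatorname{Bin}((n-1)/2,1-\eps)$. By the Chernoff bound and a union bound, a.a.s.\ all these degrees are $(1-\eps)n/2\pm n^{2/3}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Concluding remarks}\label{sec:remarks}

Our repairs rely on $\eps n$ unused edges remaining at every vertex, so the argument does not give the exact resolvability proved in \cite{BCF,HZ}. It would be interesting to know whether a step like Lemma~\ref{lem:exchange} could shorten those proofs too.

The deepest ingredient we use is Theorem~\ref{thm:keevash}. It enters only once, as a lower bound on the number of systems in the proof of Lemma~\ref{lem:compare}, but there the exact constant $e^2$ is needed. Is there a proof of Theorem~\ref{thm:main} that avoids the sharp enumeration of Steiner triple systems?

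\end{document}
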